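\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\ind{{\mathbf 1}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\newcommand\bp[1]{\noindent{\em Proof{#1}.}\quad}
\def\ep{\hfill$\Box$\medskip}

\title{Matchings on infinite graphs of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave, Lelarge and Salez expressed the limiting matching number of a convergent sequence of bounded-degree graphs through the largest solution of a local recursion. They left open whether this formula holds for unbounded degrees. We prove that it does, with no assumption on the limit. The main step is to show that at positive temperature the recursion has a unique solution on every unimodular graph. We do so by comparing it with a mean-field equation, up to a factor that does not depend on the degrees. We also find the worst-case speed of the recursion. For maximum degree $d$, the mean error after $r$ iterations has exact order $\log d/\log r$ on general graphs, and $\sqrt{\log d/r}$ on trees.
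\end{abstract}

\section{Introduction}

A \emph{matching} of a graph $G=(V,E)$ is a set of edges no two of which meet, and a vertex is \emph{exposed} if it lies on none of them. When $G$ is finite, the largest size of a matching is the \emph{matching number} $\nu(G)$. The ratio $\nu(G)/|V|$ is a local quantity: by results of Nguyen and Onak \cite{NO} and of Elek and Lippner \cite{EL}, it converges along every locally convergent sequence of graphs of bounded degree.

Bordenave, Lelarge and Salez \cite{BLS} identified the limit. They attached to every rooted graph a number $\cR_*\in[0,1]$, the largest solution of a local recursion, and proved that
\begin{equation}\label{eq:main}
\frac{\nu(G_n)}{|V_n|}\xrightarrow[n\to\infty]{}\frac{1-\EE_\rho[\cR_*]}{2}
\end{equation}
when the limit $\rho$ of $(G_n)$ has bounded degree. Solving the recursion on Galton-Watson trees, they extended the formula of Karp and Sipser \cite{KS}. For a general $\rho$ they showed that the left-hand side converges, but described its limit only through a second limit over degree truncations. Whether (\ref{eq:main}) always holds was left open \cite[Section 4.2]{BLS}. The difficulty is that $\cR_*$ is only upper semicontinuous, which gives one of the two inequalities.

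To our knowledge, later work keeps at least one of two restrictions. The theory of the matching measure \cite{ACFK,BM} allows cycles but assumes bounded degree. The cavity method of Salez \cite{Salez} (see also \cite{AC}) allows unbounded degrees, for limits which are trees with finite mean degree. On trees one can also use the essential self-adjointness of unimodular adjacency operators \cite{Bor}. That argument does not extend to graphs with cycles. There the recursion runs on Godsil's tree of self-avoiding paths \cite{Godsil}, which is in general not unimodular, as noted in \cite{BM}.

We prove (\ref{eq:main}) for every $\rho$. We replace the self-avoiding recursion by a mean-field equation, which lives on the vertices of the graph and is therefore accessible to mass transport. Their extremal solutions agree up to a constant factor, and an analyticity argument shows that this is enough to transfer uniqueness. We then determine, up to absolute constants, how many iterations of the recursion are needed to reach a given accuracy in bounded degree.

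Section \ref{sec:res} contains the statements. Section \ref{sec:z} treats positive temperature, and Section \ref{sec:zero} deduces (\ref{eq:main}). Upper bounds on the number of iterations are proved in Section \ref{sec:speed}, and the Appendix constructs graphs that attain them.

\section{Results}\label{sec:res}

Graphs are simple and locally finite unless stated otherwise. We write $[G,\circ]$ for the component of $\circ$ in $G$, rooted at $\circ$. Rooted graphs, possibly with marks, \emph{converge locally} if for each $k$ their balls of radius $k$ are eventually isomorphic to that of the limit. A sequence of finite graphs $G_n=(V_n,E_n)$ has \emph{random weak limit} $\rho$ if the law $\rho_n$ of $[G_n,\circ_n]$, with $\circ_n$ uniform in $V_n$, converges weakly to $\rho$ \cite{BS}. A random rooted graph, possibly with marks, is \emph{unimodular} if it satisfies the mass transport principle
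$$\EE\sum_v f(G,\circ,v)=\EE\sum_v f(G,v,\circ)$$
for every isomorphism-invariant Borel function $f\ge0$. We use three standard facts from \cite{AL}: each $\rho_n$ is unimodular; unimodularity passes to weak limits; and in a unimodular graph, a property that holds almost surely at the root holds almost surely at all vertices.

With the conventions $0^{-1}=\infty$ and $\infty^{-1}=0$, set $\cR_*^0=1$ and
\begin{equation}\label{eq:zero}
\cR_*^{r+1}[G,\circ]=\Bigg(1+\sum_{v\sim\circ}\bigg(\sum_{w\sim v,\,w\ne\circ}\cR_*^r[G-\circ-v,w]\bigg)^{-1}\Bigg)^{-1}.
\end{equation}
The right-hand side is continuous and nondecreasing in $\cR_*^r$. Hence $\cR_*^r$ decreases to a limit $\cR_*$, which is the largest solution of the recursion. For finite $G$, $\cR_*[G,\circ]$ is the probability that a uniform maximum matching exposes $\circ$ \cite{BLS}.

Our main result is that (\ref{eq:main}) needs no hypothesis. In fact the whole set of exposed vertices converges.

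\begin{theorem}\label{th:main}
Let $(G_n)$ be any sequence of finite graphs with a random weak limit $\rho$. Then (\ref{eq:main}) holds. Moreover, if $[G,\circ]$ has law $\rho$, then:
\begin{enumerate}
\item $([G_n,\circ_n],\cR_*[G_n,\circ_n])$ converges in law to $([G,\circ],\cR_*[G,\circ])$.
\item If $X_n$ is the set of vertices exposed by a uniform maximum matching of $G_n$, then $[G_n,\circ_n,X_n]$ converges in law to $[G,\circ,X]$, where for distinct vertices $v_1,\dots,v_k$,
$$\PP(v_1,\dots,v_k\in X\mid G)=\prod_{i=1}^k\cR_*[G-\{v_1,\dots,v_{i-1}\},v_i].$$
\end{enumerate}
\end{theorem}

For finite trees of bounded degree, the locality of the exposed set was shown by M\'esz\'aros \cite{Mes}.

The formula also makes sense without an approximating sequence. An \emph{invariant matching} of a unimodular graph is a random matching $M$ such that $[G,\circ,M]$ is unimodular.

\begin{theorem}\label{th:inv}
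For every unimodular $\rho$, the minimum of $\PP(\circ\text{ is exposed by }M)$ over invariant matchings $M$ exists and equals $\EE_\rho[\cR_*]$.
\end{theorem}

Both results rest on the \emph{monomer-dimer model} \cite{HL}. On a finite graph and at temperature $z>0$, this is the law $\mu_G^z(M)\propto z^{|V|-2|M|}$ on matchings. The probability $\cR_z[G,v]$ that it exposes $v$ satisfies the \emph{path recursion}
\begin{equation}\label{eq:path}
\cR_z[G-S,v]=\frac{z^2}{z^2+\sum_{u\sim v,\,u\notin S}\cR_z[G-S-v,u]}\qquad(S\subset V\text{ finite},\ v\notin S).
\end{equation}
Forgetting the deletions leads to the \emph{mean-field recursion} with parameter $t>0$,
\begin{equation}\label{eq:mf}
\xi_t[G,v]=\frac{t}{t+\sum_{u\sim v}\xi_t[G,u]}\qquad(v\in V).
\end{equation}
On an arbitrary graph, iterate either recursion from the constant $1$. The even iterates decrease to a limit, denoted $\cR_z^+$ or $\xi_t^+$, and the odd iterates increase to a limit, denoted $\cR_z^-$ or $\xi_t^-$. We call the recursion \emph{determinate} if its two limits coincide everywhere. It then has a unique nonnegative solution.

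\begin{theorem}\label{th:pos}
Let $G$ be a locally finite graph.
\begin{enumerate}
\item If $t>1$ and $z^2=t-1/t$, then for every vertex $v$ and either choice of sign,
$$\Big(1-\frac1t\Big)\xi_t^\pm[G,v]\le\cR_z^\pm[G,v]\le\Big(1+\frac1t\Big)\xi_t^\pm[G,v].$$
\item If one of (\ref{eq:path}) and (\ref{eq:mf}) is determinate for one value of its parameter, then both are determinate for all values. We then call $G$ determinate. In this case the monomer-dimer model on $G$ has a unique Gibbs measure $\mu_G^z$ for each $z>0$.
\item Every unimodular random graph is almost surely determinate.
\end{enumerate}
\end{theorem}

Graphs of bounded degree are always determinate \cite{BLS}, and uniqueness of their Gibbs measure goes back to \cite{HL,vdB}. Locally finite graphs need not be. Take the tree whose vertices at depth $k$ have $4^k$ children, and $z=1$. At the root of a subtree at depth $k$, induction shows that the even iterates of (\ref{eq:path}) are at least $1/2$ and the odd ones at most $2\cdot4^{-k}$.

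Finally, we consider the mean error after $r$ iterations of (\ref{eq:zero}),
$$\eps_r(\rho)=\EE_\rho[\cR_*^r-\cR_*].$$
It tends to $0$ for every $\rho$. In bounded degree we can say exactly how fast. Below, $\asymp$ denotes equality up to absolute constant factors.

\begin{theorem}\label{th:speed}
Let $r\ge2$.
\begin{enumerate}
\item For $d\ge3$, over all unimodular graphs of maximum degree at most $d$,
$$\sup_\rho\eps_r(\rho)\asymp\min\Big\{1,\frac{\log d}{\log r}\Big\}.$$
The lower bound is attained by finite graphs with a perfect matching.
\item For $d\ge7$, over all unimodular trees of maximum degree at most $d$,
$$\sup_\rho\eps_r(\rho)\asymp\min\Big\{1,\sqrt{\frac{\log d}{r}}\Big\}.$$
\end{enumerate}
\end{theorem}

The upper bound in part 1 is essentially known: it results from combining the zero-temperature estimate of \cite{BLS} with the correlation decay of \cite{BGKNT}. Part 1 shows that this logarithmic rate is optimal, and part 2 improves it exponentially on trees. The lower bounds concern the recursion (\ref{eq:zero}), not arbitrary local algorithms. For general graphs of unbounded degree we claim no rate.

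\section{The monomer-dimer model without a degree bound}\label{sec:z}

\subsection{Monotone recursions}

Recursions (\ref{eq:path}) and (\ref{eq:mf}) have a common form. There are an index set $I$, a finite set $C(i)\subset I$ for each $i\in I$, and a number $s>0$, and one iterates
$$\Phi(x)_i=\frac{s}{s+\sum_{j\in C(i)}x_j}.$$
This map reverses the order on $[0,\infty)^I$ and takes values in $(0,1]^I$. So the iterates $x^n=\Phi^n(\ind)$ satisfy $x^{2n}\downarrow x^+$ and $x^{2n+1}\uparrow x^-$, with $0<x^-\le x^+$ and $\Phi(x^\pm)=x^\mp$. Every fixed point of $\Phi^2$ lies between $x^-$ and $x^+$.

\begin{lemma}[Bounded ratio implies equality]\label{lm:ratio}
If $\sup_i x_i^+/x_i^-<\infty$, then $x^+=x^-$. In particular, this is so when $I$ is finite.
\end{lemma}

\bp{}Fix $i$, and for $n\ge1$ let $f_n(\lambda)=\Phi^{2n}(\lambda x^+)_i$. If $\Re w\ge0$, then $s/(s+w)$ has positive real part and modulus at most $1$. Hence the $f_n$ are analytic and bounded by $1$ on $\{\Re\lambda>0\}$.

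For real $\lambda\ge1$ we have $x^+\le\Phi^2(\lambda x^+)\le\ind$, so that $x_i^+\le f_n(\lambda)\le x_i^{2n-2}$. Thus $f_n\to x_i^+$ on $[1,\infty)$. By Vitali's theorem, $f_n\to x_i^+$ on the whole half-plane. The hypothesis provides $\lambda>0$ with $\lambda x^+\le x^-$, and for this $\lambda$ we have $f_n(\lambda)\le\Phi^{2n}(x^-)_i=x_i^-$. Therefore $x_i^+\le x_i^-$.
\ep

\subsection{The mean-field recursion}

\begin{lemma}[Stability]\label{lm:stab}
If (\ref{eq:mf}) is determinate on $G$ for one value of $t$, then it is determinate on $G-S$ for every $t>0$ and every finite $S$.
\end{lemma}

\bp{}Let $x^n$ and $y^n$ be the iterates on $G$ with parameters $t$ and $\kappa t$, where $\kappa\ge1$. Then $x^n\le y^n\le\kappa x^n$ by induction: the upper bound at step $n$ gives the lower bound at step $n+1$, and conversely. By Lemma \ref{lm:ratio}, if one of the two recursions is determinate, so is the other.

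Now let $y^n$ be the iterates on $G-v$ with parameter $t$, and put $\kappa=1+1/t$. Suppose that $x^n/\kappa\le y^n\le\kappa x^n$ on $V\setminus\{v\}$. At a given vertex, write $\Sigma$ and $\Sigma'$ for sums over its neighbors in $G$ and in $G-v$. Since $x_v^n\le1$,
$$\frac{t+\Sigma x^n}{\kappa}=t+\frac{\Sigma x^n-1}{\kappa}\le t+\Sigma'y^n\le\kappa(t+\Sigma x^n).$$
So the same bounds hold at step $n+1$. If $x^+=x^-$, it follows that $y^+/y^-\le\kappa^2$, and Lemma \ref{lm:ratio} applies. It remains to delete the vertices of $S$ one at a time.
\ep

The next lemma is a mean-field counterpart of the bound $\sum_{u\ne v}|\cR_z[G-v,u]-\cR_z[G,u]|\le1$ for finite graphs. That bound is used in recent counting algorithms to forget deletions in the recursion; see Kudria, Luo and Majid \cite{KLM}, and the related argument of Yin and Zhang \cite{YZ}. We need the mean-field version because it remains valid under boundary conditions that depend on the parity of the path.

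\begin{lemma}[Effect of one deletion]\label{lm:del}
Let $\Gamma$ be a bipartite graph with sides $L,R$ and finitely many edges, and let $v\in L$. Let $\xi$ and $\xi'$ be the solutions of (\ref{eq:mf}) on $\Gamma$ and on $\Gamma-v$. Then $\xi'\le\xi$ on $L\setminus\{v\}$, $\xi'\ge\xi$ on $R$, and $\sum_{u\ne v}|\xi'_u-\xi_u|\le1$.
\end{lemma}

\bp{}Isolated vertices have value $1$, so the solutions are unique by Lemma \ref{lm:ratio}. By induction, deleting $v$ lowers the even iterates on $L$ and raises the odd iterates on $R$. This gives the signs. Next, (\ref{eq:mf}) reads $1-\xi_w=t^{-1}\sum_{u\sim w}\xi_w\xi_u$, whence $\sum_L(1-\xi)=\sum_R(1-\xi)$. Subtracting the same identity for $\Gamma-v$, we get
$$\sum_R(\xi'-\xi)+\sum_{L\setminus\{v\}}(\xi-\xi')=1-\xi_v\le1.$$
\ep

\subsection{Proof of Theorem \ref{th:pos}: comparison and uniqueness}

\textbf{Truncation.} Fix a finite set $W\subset V$. In either recursion, let $\ind_W$ be the indicator of the indices whose vertex lies in $W$, and consider the equations
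\begin{equation}\label{eq:trunc}
a=\Phi(b),\qquad b=\ind_W\,\Phi(a).
\end{equation}
They forbid visits outside $W$ at odd steps.

For the mean-field recursion on $H=G-S$, these are the equations (\ref{eq:mf}) of a bipartite graph $\Gamma(H)$ with finitely many edges. Its left side is a copy of $V(H)$, its right side is a copy of $W\cap V(H)$, and two copies are adjacent when the corresponding vertices are adjacent in $H$. So there is a unique solution $(a[H,\cdot],b[H,\cdot])$, with $b=0$ outside $W$.

For the path recursion there is also a unique solution $(A,B)$, by induction on $|W\setminus S|$. Indeed, $B[G-S,u]$ is either zero or determined by values of $A$ for which $|W\setminus S|$ is smaller. In turn, $A[G-S,v]$ is determined by values of $B$ for which it is not larger.

In both cases, the solution of (\ref{eq:trunc}) tends to $(x^+,x^-)$ as $W\uparrow V$. To see this, note that $a$ is the unique fixed point of the order-preserving map $\Psi(x)=\Phi(\ind_W\Phi(x))$, and that $\Psi\ge\Phi^2$. Hence $a=\lim_n\Psi^n(\ind)\ge x^+$. On the other hand, if $W$ contains the ball of radius $2n$ around the vertex of $i$, then $a_i=\Phi^{2n}(a)_i\le x_i^{2n}$. So $a\to x^+$, and then $b\to\Phi(x^+)=x^-$.

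\medskip\noindent\textbf{Comparison.} One passes from $\Gamma(H)$ to $\Gamma(H-v)$ by deleting the left copy of $v$, and then its right copy if there is one. By Lemma \ref{lm:del}, these two deletions move the values on a given side in opposite directions, each by a total of at most $1$. Thus, with sums over the neighbors of $v$ in $H$,
\begin{equation}\label{eq:one}
\Big|\sum_u\big(b[H-v,u]-b[H,u]\big)\Big|\le1,\qquad\Big|\sum_u\big(a[H-v,u]-a[H,u]\big)\Big|\le1.
\end{equation}
Put $\alpha=1+1/t$ and $\beta=1-1/t$, so that $z^2=t\alpha\beta=\beta(t+1)=\alpha(t-1)$. We claim that
\begin{equation}\label{eq:comp}
\beta a\le A\le\alpha a\qquad\text{and}\qquad\beta b\le B\le\alpha b
\end{equation}
at every $[H,v]$, and we follow the induction that defines $(A,B)$. Suppose that the bounds on $B$ hold at $[H-v,u]$ for all neighbors $u$ of $v$. By (\ref{eq:one}),
$$\frac{z^2}{A[H,v]}=z^2+\sum_uB[H-v,u]\ge z^2-\beta+\beta\sum_ub[H,u]=\beta\Big(t+\sum_ub[H,u]\Big)=\frac{\beta t}{a[H,v]},$$
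and likewise
$$\frac{z^2}{A[H,v]}\le z^2+\alpha+\alpha\sum_ub[H,u]=\alpha\Big(t+\sum_ub[H,u]\Big)=\frac{\alpha t}{a[H,v]}.$$
As $z^2=t\alpha\beta$, these are the required bounds on $A[H,v]$. For $v\in W$, the same computation with $(a,A)$ and $(b,B)$ exchanged bounds $B[H,v]$. For $v\notin W$ we have $B[H,v]=b[H,v]=0$. This proves (\ref{eq:comp}), and letting $W\uparrow V$ gives part 1.

\medskip\noindent\textbf{Equivalence.} Suppose that (\ref{eq:mf}) is determinate for one value of the parameter. Given $z>0$, choose $t>1$ with $z^2=t-1/t$. By Lemma \ref{lm:stab}, $\xi_t^+=\xi_t^-$ on every $G-S$. Part 1, applied to $G-S$, gives $\cR_z^+/\cR_z^-\le\alpha/\beta$ at every index of the path recursion. This recursion is therefore determinate by Lemma \ref{lm:ratio}. Conversely, if (\ref{eq:path}) is determinate for some $z$, then $\xi_t^+/\xi_t^-\le\alpha/\beta$ on $G$, and Lemma \ref{lm:ratio} applies again.

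\medskip\noindent\textbf{The Gibbs measure.} Let $G$ be determinate, and write $\cR_z=\cR_z^\pm$. The $n$-th iterate $\cR_z^n[H,v]$ of (\ref{eq:path}) depends only on the ball of radius $n$, and $\cR_z^{2n+1}\le\cR_z^-\le\cR_z^+\le\cR_z^{2n}$ on every graph. So $\cR_z^\pm$ is continuous at each $[G-S,v]$ for the local topology. On a finite graph, for $S=\{v_1,\dots,v_k\}$ and for a matching $F$ with vertex set $V(F)$,
\begin{equation}\label{eq:cyl}
\begin{aligned}
\mu_G^z(S\text{ is exposed})&=\prod_{i=1}^k\cR_z[G-\{v_1,\dots,v_{i-1}\},v_i],\\
\mu_G^z(F\subset M)&=z^{-2|F|}\mu_G^z(V(F)\text{ is exposed}).
\end{aligned}
\end{equation}
It follows that the monomer-dimer laws of any finite graphs converging locally to $G$ converge to one and the same law $\mu_G^z$, which satisfies (\ref{eq:cyl}).

A Gibbs measure is a law whose conditional distribution on each finite edge set, given the rest of the matching, is the monomer-dimer law on the edges that remain available. The limit $\mu_G^z$ inherits this property from the finite graphs. As the edge set exhausts $E$, the available edges agree with $G$ on larger and larger balls, whatever the conditioning. So there is no other Gibbs measure. This completes part 2.

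\medskip\noindent\textbf{Unimodular graphs.} Let each vertex $v$ send the mass $\xi_t^+[G,v]\,\xi_t^-[G,u]/t$ to each neighbor $u$. Since $\Phi(\xi_t^\pm)=\xi_t^\mp$, the root sends $1-\xi_t^+[G,\circ]$ in total and receives $1-\xi_t^-[G,\circ]$. By mass transport, $\EE[\xi_t^+]=\EE[\xi_t^-]$. As $\xi_t^-\le\xi_t^+$, the two agree almost surely at the root, hence at all vertices. This proves part 3.
\ep

\section{The zero-temperature limit}\label{sec:zero}

Two steps of (\ref{eq:path}) give (\ref{eq:zero}) with $z^2$ added to each inner sum. Hence $\cR_z^{2r}\downarrow\cR_*^r$ as $z\downarrow0$. Exchanging two decreasing limits, we get on every rooted graph
\begin{equation}\label{eq:inf}
\cR_z^+\downarrow\cR_*\qquad\text{as }z\downarrow0.
\end{equation}
By Theorem \ref{th:pos}, we may write $\cR_z$ for $\cR_z^+$ on unimodular graphs.

\subsection{Proof of Theorem \ref{th:inv}: invariant matchings}

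The estimate of \cite{BLS} near $z=0$ requires $|E|=O(|V|)$. We replace it by an argument on short augmenting paths, in the spirit of \cite{NO,EL}. Recall that a path is \emph{augmenting} for $M$ if it alternates with respect to $M$ and both its ends are exposed. Let $N_L[G,\circ]$ be the number of self-avoiding paths from $\circ$ having between $1$ and $L$ edges.

\begin{lemma}[Control near zero temperature]\label{lm:aug}
For every invariant matching $M'$ of a unimodular graph, every $z>0$ and every integer $L\ge1$,
$$\EE[\cR_z]\le\PP(\circ\text{ is exposed by }M')+\frac2L+\EE\min\{1,z^2N_L\}.$$
\end{lemma}

\bp{}Given $[G,\circ,M']$, draw $M$ from $\mu_G^z$. This law depends neither on the root nor on the labelling of $G$, so $[G,\circ,M,M']$ is unimodular. A vertex exposed by exactly one of the two matchings is an end of a component of $M\triangle M'$, which is a finite or infinite path. By mass transport, the paths having one end exposed by $M$ and the other by $M'$ contribute equally to the two exposure probabilities. Therefore $\EE[\cR_z]-\PP(\circ\text{ is exposed by }M')$ is at most the probability that $\circ$ is an end of a component which is infinite or augmenting for $M$.

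Let each end of a component with at least $L$ edges send unit mass to each of the first $L$ vertices along it. No vertex receives more than $2$, so $\circ$ is such an end with probability at most $2/L$. Finally, given $G$, a fixed path is augmenting for $M$ with probability at most $z^2$. On a finite graph this holds because flipping the path multiplies the weight by $z^{-2}$, and the bound passes to the limit. A union bound over the short paths gives the last term.
\ep

Letting $z\to0$ and then $L\to\infty$, and using (\ref{eq:inf}), we get $\EE[\cR_*]\le\PP(\circ\text{ is exposed by }M')$. Conversely, the invariant matchings with laws $\mu_G^z$ form a tight family, since the law of $[G,\circ]$ is fixed and each edge has two possible marks. Any limit point as $z\to0$ is an invariant matching, and it exposes the root with probability $\lim_z\EE[\cR_z]=\EE[\cR_*]$. This proves Theorem \ref{th:inv}.
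\ep

Applying Lemma \ref{lm:aug} to this optimal matching, we obtain for every unimodular $\rho$
\begin{equation}\label{eq:ctrl}
0\le\EE_\rho[\cR_z-\cR_*]\le\frac2L+\EE_\rho\min\{1,z^2N_L\}.
\end{equation}

\subsection{Proof of Theorem \ref{th:main}: exchanging the limits}

The function $\min\{1,z^2N_L\}$ is bounded and continuous. Apply (\ref{eq:ctrl}) to $\rho_n$, and let $n\to\infty$, then $z\to0$, then $L\to\infty$. This gives
\begin{equation}\label{eq:unif}
\lim_{z\to0}\limsup_{n\to\infty}\EE_{\rho_n}[\cR_z-\cR_*]=0.
\end{equation}
Since $\rho$ is unimodular, $\cR_z^+$ is continuous at $\rho$-almost every point, by Theorem \ref{th:pos} and its proof. So for each $z>0$, the pair $([G_n,\circ_n],\cR_z[G_n,\circ_n])$ converges in law to $([G,\circ],\cR_z[G,\circ])$. By (\ref{eq:inf}), (\ref{eq:unif}) and the usual approximation theorem \cite[Theorem 3.2]{Bil}, the same holds for $\cR_*$. This is part 1. Taking expectations gives (\ref{eq:main}), because $\EE_{\rho_n}[\cR_*]=1-2\nu(G_n)/|V_n|$.

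For part 2 we use a coupling obtained by switching paths, a device that goes back to \cite{HL,vdB}.

\begin{lemma}[Monotone coupling]\label{lm:coupling}
On a finite graph, a uniform maximum matching $M'$ and a matching $\widetilde M$ with law $\mu_G^z$ can be coupled so that every vertex exposed by $M'$ is exposed by $\widetilde M$.
\end{lemma}

\bp{}Draw $M$ from $\mu_G^z$, independently of $M'$. Exchange the edges of $M$ and $M'$ along all the components of $M\triangle M'$ that are paths of even length. This is an involution which preserves $|M|$ and $|M'|$, hence the law of the pair. Let $\widetilde M$ be the matching that replaces $M$.

A vertex exposed by both $M$ and $M'$ is exposed by $\widetilde M$. A vertex exposed by $M'$ only is an end of a path component. That path has even length, since otherwise it would be augmenting for the maximum matching $M'$. So it is exchanged, and the vertex is exposed by $\widetilde M$.
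\ep

Let $X_n^z\supset X_n$ be the exposed sets of $G_n$ under this coupling, and put $D=X_n^z\setminus X_n$. Then $\EE|D|=|V_n|\,\EE_{\rho_n}[\cR_z-\cR_*]$. Write $B_k(v)$ for the ball of radius $k$. A given vertex lies within distance $k$ of at most $N$ vertices $v$ with $|B_{2k}(v)|\le N$. Thus
$$\PP\big(B_k(\circ_n)\cap D\ne\emptyset\big)\le\PP\big(|B_{2k}(\circ_n)|>N\big)+N\,\EE_{\rho_n}[\cR_z-\cR_*].$$
By (\ref{eq:unif}), this vanishes as $n\to\infty$, then $z\to0$, then $N\to\infty$.

For fixed $z$, (\ref{eq:cyl}) and the continuity of $\cR_z$ show that $[G_n,\circ_n,X_n^z]$ converges in law to $[G,\circ,X^z]$, where $X^z$ is the exposed set under $\mu_G^z$. By (\ref{eq:cyl}), (\ref{eq:inf}) and inclusion-exclusion, $X^z$ converges in law as $z\to0$ to a random set $X$ with the stated marginals. The approximation theorem concludes the proof.
\ep

\section{Speed of convergence}\label{sec:speed}

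We prove the upper bounds of Theorem \ref{th:speed}. If degrees are at most $d$, then $N_L\le2d^L$. Since $\cR_*^r\le\cR_z^{2r}$, (\ref{eq:ctrl}) gives
\begin{equation}\label{eq:split}
\eps_r(\rho)\le\EE_\rho[\cR_z^{2r}-\cR_z]+\frac2L+2z^2d^L.
\end{equation}

\subsection{The case of general graphs}

A crude form of the contraction in \cite{BGKNT} is enough. On $(0,1]^I$, the map $\log x\mapsto\log\Phi(x)$ is Lipschitz for the supremum norm with constant $d/(d+z^2)$. Also $\cR_z\ge z^2/(z^2+d)$. Hence
$$\cR_z^{2r}-\cR_z\le\log\frac{\cR_z^{2r}}{\cR_z}\le\Big(1+\frac{z^2}d\Big)^{-2r}\log\Big(1+\frac d{z^2}\Big).$$
We may assume $d\le r^{1/4}$, since $\eps_r\le1$. With $z^2=r^{-1/2}$ and $L=\lfloor\log r/(4\log d)\rfloor$, (\ref{eq:split}) becomes
$$\eps_r(\rho)\le e^{-r^{1/4}}\log(1+r)+\frac2L+2r^{-1/4}=O\Big(\frac{\log d}{\log r}\Big).$$
\ep

\subsection{The case of trees}

On trees, mass transport gives a much better dependence on $z$. The telescoping argument below is akin to the potential arguments used for matrix scaling \cite{LSW} and proportional allocation \cite{AZM}.

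\begin{lemma}[Averaged correlation decay]\label{lm:tree}
For every unimodular tree, every $z>0$ and every $r\ge1$,
$$\EE[\cR_z^{2r}-\cR_z]\le\frac1r\,\EE\log\Big(1+\frac{\deg(\circ)}{z^2}\Big).$$
\end{lemma}

\bp{}Write $R_v^n=\cR_z^n[G,v]$, and $R^n_{w\to u}=\cR_z^n[G-u,w]$ for adjacent $w,u$. On a tree,
$$\frac{z^2}{R_w^{n+1}}=z^2+\sum_{u\sim w}R^n_{u\to w},\qquad\frac{z^2}{R^{n+1}_{w\to u}}=\frac{z^2}{R_w^{n+1}}-R^n_{u\to w}.$$
Let $n$ be even, and let $w$ send to each neighbor $u$ the mass
$$p(w,u)=\frac{R_w^{n+2}R^{n+1}_{u\to w}}{z^2}=\frac{R^{n+2}_{w\to u}R^{n+1}_{u\to w}}{z^2+R^{n+2}_{w\to u}R^{n+1}_{u\to w}}=\frac{R^{n+2}_{w\to u}}{z^2/R^{n+1}_{u\to w}+R^{n+2}_{w\to u}}.$$
By the first expression, $w$ sends $1-R_w^{n+2}$ in total. Since $R^{n+2}_{w\to u}\le R^n_{w\to u}$, the last denominator is at most $z^2/R_u^{n+1}$. So $u$ receives at least
$$\frac{R_u^{n+1}}{z^2}\sum_{w\sim u}R^{n+2}_{w\to u}=\frac{R_u^{n+1}}{R_u^{n+3}}-R_u^{n+1}.$$
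By mass transport,
$$\EE[R_\circ^{n+2}-R_\circ^{n+1}]\le\EE\Big[1-\frac{R_\circ^{n+1}}{R_\circ^{n+3}}\Big]\le\EE\log\frac{R_\circ^{n+3}}{R_\circ^{n+1}}.$$
For $n\le2r-2$, the left-hand side is at least $\EE[\cR_z^{2r}-\cR_z]$. Sum over $n=0,2,\dots,2r-2$, and use $R_\circ^{2r+1}\le1$ and $1/R_\circ^1=1+\deg(\circ)/z^2$.
\ep

If $r\ge\log d$, take $L=\lceil\sqrt{r/\log d}\,\rceil$ and $z=d^{-L}$ in (\ref{eq:split}). This gives
$$\eps_r(\rho)\le\frac{(2L+2)\log d}r+\frac2L+2d^{-L}.$$
Hence, for an absolute constant $C$ and every unimodular tree of maximum degree at most $d$,
\begin{equation}\label{eq:treeup}
\eps_r(\rho)\le C\sqrt{\frac{\log d}r}\qquad(r\ge1),
\end{equation}
the case $r<\log d$ being trivial.
\ep

\section*{Appendix: graphs on which the recursion is slow}

We prove the lower bounds of Theorem \ref{th:speed}. For a rooted graph, put
$$m_n[H,v]=\frac1{\cR_*^n[H,v]},\qquad\theta_n[H,v]=\Big(\sum_{w\sim v}\frac1{m_n[H-v,w]}\Big)^{-1}.$$
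Both are nondecreasing in $n$, and (\ref{eq:zero}) reads
$$m_0=1,\qquad m_{n+1}[H,v]=1+\sum_{u\sim v}\theta_n[H-v,u].$$
We also use the fact that every finite multigraph has finite covers of arbitrarily large girth, because free groups are residually finite.

\subsection*{The case of general graphs}

Say that a rooted graph is \emph{bounded by} $(m,\theta)$ at time $n$ if $m_n\le m$ and $\theta_n\le\theta$. On a graph with a perfect matching we have $\cR_*=0$, so our aim is to keep $m_r$ small at many vertices of such a graph. Only a few long paths are needed to delay the recursion for $r$ steps, and triangles spread this delay to many other vertices.

\medskip\noindent\textbf{Elementary operations.} When two graphs are glued at their roots, the quantities $m_n-1$ and $1/\theta_n$ add. Together with monotonicity in $n$, this gives the following rules at any fixed time $n$. Let $H$ be bounded by $(m,\theta)$.

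\emph{Edge.} Join a new root to the root of $H$. The result is bounded by $(\theta+1,m)$. Two edges in series therefore give $(m+1,\theta+1)$.

\emph{Hexagon.} Glue $H$ to a vertex of a $6$-cycle, and root the result at the opposite vertex. Once the new root is deleted, each of its two neighbors is joined by two edges in series to a copy of $H$ with a pendant path of length $2$. That copy is bounded by $(m+1,\theta)$, so each neighbor is bounded by $(m+2,\theta+1)$. The result is thus bounded by $(2\theta+3,\,m/2+1)$.

\emph{Triangle.} Glue graphs bounded by $(m',\theta')$ and $(m'',\theta'')$ to two vertices of a triangle, and root the result at the third. Once the root is deleted, its first neighbor is bounded by $(m'+\theta'',\min\{\theta',m''\})$, and symmetrically for the second. So the result satisfies
\begin{equation}\label{eq:tri}
m_n\le m_{n+1}\le1+\min\{\theta',m''\}+\min\{\theta'',m'\},\qquad\theta_n\le\theta'+m''.
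\end{equation}
In particular $m_{n+1}\le1+m'+\theta'$, \emph{whatever the second graph is}. Also $m_n\le1+m'+m''$.

\medskip\noindent\textbf{The pieces.} An \emph{amplifier} consists of an edge, a hexagon and two more edges, placed in series from a top vertex to a bottom vertex. It has nine vertices, and it has a perfect matching once either end is deleted. By the rules above, it transforms bounds as follows:
$$\text{top to bottom: }(m,\theta)\mapsto(2m+4,\,\theta/2+3),\qquad\text{bottom to top: }m\mapsto m/2+3.$$

A \emph{fork} is a triangle in which one vertex is the input and the two others are the tops of two amplifiers. The bottoms of the amplifiers are the outputs. Suppose that the graphs glued at the outputs have $m_n\le P$, and that the graph glued at the input is bounded by $(m,\theta)$. Rooted at the input, the fork with its two output graphs has $m_n\le P+7$. Rooted at one output, the fork with the two other graphs is bounded by
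$$(2m+2\theta+6,\ \theta/2+P/4+5).$$

A \emph{splitter} is a fork with a further fork glued at each output, so that it has one input and four outputs. Suppose that the graph at its input is bounded by $(T,T)$ with $T\ge1$, and that the graphs at its outputs have $m_n\le P$, where $P=500T$. Apply the last rule twice, first with $P+7$ and then with $P$. The bound at an intermediate output is $(4T+6,\,T/2+P/4+7)$. The bound at a final output is
\begin{equation}\label{eq:splitter}
(m,\theta)=\Big(9T+\frac P2+32,\ \frac T4+\frac{3P}8+9\Big),\qquad\text{so that}\quad1+m+\theta\le52T+\frac{7P}8\le P.
\end{equation}

A \emph{merger} is a triangle in which two vertices are inputs and the third carries a pendant edge, whose free end is the output. Suppose that both input graphs are bounded by a pair $(m,\theta)$ with $1+m+\theta\le P$. By (\ref{eq:tri}), the bound at the output is $(P+1,P)$. Moreover, rooted at one input, the merger with its two other graphs has $m_{n+1}\le P$, whatever is glued at the output.

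A \emph{source} is a path on $2r+2$ vertices, one end of which is its output. Rooted there, it is bounded by $(r+1,r+1)$ at all times $n\le r$.

\medskip\noindent\textbf{Assembly.} Let $k=\lceil\log_2(r+1)\rceil$, and let $N$ be a multiple of $d-1$. The outputs of $N$ sources are the \emph{ports of level} $0$. For $0\le j<k$, glue a splitter to each of the $2^jN$ ports of level $j$, and feed the outputs of these splitters in pairs into $2^{j+1}N$ mergers. The outputs of the mergers are the ports of level $j+1$. To the ports of level $k$ we glue pieces called \emph{sinks}, described below.

Each piece, with its inputs deleted, has a perfect matching. So the whole graph has one. Outside the sinks, all degrees are at most $3$.

The gluing pattern is a finite multigraph whose vertices are the pieces and whose edges are the junctions between them. Replace it by a finite cover of large girth, and let $G$ be the graph glued according to that cover. The proportions of the pieces are unchanged, and $G$ still has a perfect matching. Since $\cR_*^r$ depends only on balls of radius $2r$, we may compute it in the graph glued according to the universal cover of the pattern. There every junction is a cut vertex. Its \emph{upstream} side contains the piece of which it is an output, and its \emph{downstream} side is the other one.

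Put $T_j=501^j(r+1)$. We claim that for $n\le r$:
\begin{itemize}
\item[(a)] the downstream side of each output of a splitter of level $j$ has $m_n\le500T_j$;
\item[(b)] the upstream side of each port of level $j$ is bounded by $(T_j,T_j)$ at time $n$.
\end{itemize}
Statement (a) is trivial for $n=0$. Assume it at time $n$. Then (b) at time $n$ follows by induction on $j$: it holds for sources, and (\ref{eq:splitter}) followed by the merger rule leads from $T_j$ to $500T_j+1\le T_{j+1}$. With (\ref{eq:splitter}) now available at every level, the second merger rule gives (a) at time $n+1$. The claim follows. It holds whatever the sinks are.

Write $T=T_k$, and note that $\log T=O(\log r)$.

\medskip\noindent\textbf{Sinks for $3\le d\le1000$.} A sink is a chain of $\ell=\lceil\log_2T\rceil$ amplifiers, each entered at its bottom. By (b), its far end has $m_r\le2^{-\ell}T+6\le7$. So $\cR_*^r\ge1/7$ there.

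\medskip\noindent\textbf{Sinks for $d>1000$.} Put $K=d-1$ and $\ell=\lceil4\log T/\log K\rceil$. A sink $D$ has layers $W_0,U_1,W_1,\dots,U_\ell,W_\ell$ of $K$ vertices each, and its inputs are the vertices of $W_0$. For $1\le i\le\ell$, the layer $U_i$ is completely joined to $W_{i-1}$, and is joined to $W_i$ by a perfect matching. All degrees in $G$ are then at most $d$.

Let $D'$ be $D$ with $T-1$ pendant paths of length $2$ attached to each input. Since $D$ is bipartite, a path from $v\in W_1\cup\dots\cup W_\ell$ reaches inputs only after an even number of steps. For $1\le n\le r$, what is attached to an input adds at most $T-1$ to $m_n$ in $G$, by (b), and exactly $T-1$ in $D'$. By monotonicity,
$$\cR_*^r[G,v]\ge\cR_*^r[D',v]\ge\cR_*[D',v].$$

A maximum matching of $D'$ restricts to a matching of $D$ that covers all the $U_i$. Each such matching of $D$ has $T^e$ extensions, where $e$ is the number of inputs it leaves uncovered. Let $p_i$ be the number of vertices of $U_i$ matched into $W_{i-1}$. Then $p_1\ge\dots\ge p_\ell$, and exactly $p_1$ vertices of $W_1\cup\dots\cup W_\ell$ are exposed.

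At most $T^K(2^KK^{K/2})^\ell$ maximum matchings have $p_1\le K/2$, while at least $(K!)^\ell\ge(K/e)^{K\ell}$ have $p_1=K$. The ratio of the first number to the second is at most $(T(2e/\sqrt K)^\ell)^K$. This is at most $1$, because $2e/\sqrt K\le K^{-1/4}$. So $p_1$ has mean at least $K/4$ in a uniform maximum matching, and $\sum_{v\in D}\cR_*^r[G,v]\ge K/4$.

\medskip\noindent\textbf{Conclusion.} In both cases $\ell=O(1+\log r/\log d)$. For each port of level $k$, the graph $G$ has $O(\ell)$ vertices, because $2^k\ge r+1$, and the sinks contribute at least $1/7$ to $\sum_v\cR_*^r[G,v]$. Since $\cR_*=0$ on $G$, the mean error under uniform rooting is at least a constant times $1/\ell$. This proves part 1 of Theorem \ref{th:speed}.
\ep

\subsection*{The case of trees}

Let $K=d-2\ge5$ and $k\ge2$. Consider the multigraph on $u_1,w_1,\dots,u_k,w_k$ with two edges between $u_i$ and $w_i$ for each $i$, and $K$ edges between $w_i$ and $u_{i+1}$ for $i<k$. Let $\rho$ be the law of its universal cover $G$, rooted above a uniform vertex. It is the random weak limit of finite covers of growing girth, which all have perfect matchings. So $\EE_\rho[\cR_*]=0$ by Theorem \ref{th:main}.

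For an edge $e=wu$ with $w$ of type $w_i$, put
$$Y_i^n=m_n[G,w],\qquad x_e^n=\cR_*^n[G-u,w],\qquad\theta_e^n=\theta_n[G-w,u],\qquad\theta_e^{-1}=0.$$
These numbers are finite and depend only on the types of $w$ and $u$, so we may index them by the multigraph. They satisfy
$$Y_i^n=1+\sum_{e\ni w_i}\theta_e^{n-1},\qquad\frac1{x_e^n}=Y_i^n-\theta_e^{n-1},\qquad\frac1{\theta_e^n}=\sum_{e'\ni u,\,e'\ne e}x_{e'}^n.$$
Every edge has a parallel edge carrying the same values. Hence $\theta_e^{n-1}\le Y_i^n/2$ and $\theta_e^n\le1/x_e^n\le Y_i^n$. In particular, $1/Y_i^n\le x_e^n\le2/Y_i^n$, and $\Delta_e=\theta_e^n-\theta_e^{n-1}$ lies in $[0,Y_i^n]$.

Define
$$q_e=\frac{x_e^n}{\sum_{e'\ni u}x_{e'}^n}=\frac{\theta_e^n}{Y_i^n+\Delta_e},\qquad c_i=\sum_{e\ni w_i}q_e+\frac1{Y_i^n}-1,\qquad Z_n=\sum_{i=1}^k\frac1{Y_i^n}.$$
The $q_e$ sum to $1$ around each $u_j$, so $\sum_ic_i=Z_n$. Moreover,
$$c_i=\sum_{e\ni w_i}\frac{\Delta_e\,(Y_i^n-\theta_e^{n-1})}{Y_i^n\,(Y_i^n+\Delta_e)}\ge\frac{Y_i^{n+1}-Y_i^n}{4Y_i^n}\ge\frac14\log\frac{Y_i^{n+1}}{Y_i^n}\ge0.$$
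We have $Z_0=k$ and $Z_n\le2k\,\eps_n(\rho)$. Summing over $i$ and over $n<r$, and using (\ref{eq:treeup}), we get
\begin{equation}\label{eq:growth}
\sum_{i=1}^k\log Y_i^r\le4\sum_{n<r}Z_n\le4k+16Ck\sqrt{r\log d}.
\end{equation}

Suppose that $Z_r\le1/2$, and take $n=r$. The sum of $q_e$ over the $K$ edges between $w_i$ and $u_{i+1}$ equals $\sum_{j\le i}(c_j-1/Y_j^r)$, which is at most $Z_r\le1/2$. These edges therefore carry no more of $\sum_{e\ni u_{i+1}}x_e^r$ than the two edges between $u_{i+1}$ and $w_{i+1}$ do. It follows that $K/Y_i^r\le4/Y_{i+1}^r$, whence
$$\sum_{i=1}^k\log Y_i^r\ge\binom k2\log\frac K4.$$
For $d\ge7$ we have $\log(K/4)\ge\frac19\log d$. Comparing with (\ref{eq:growth}) gives $k\le C'(1+\sqrt{r/\log d})$ for an absolute constant $C'\ge1$.

Now let $k$ be the first integer above this bound. Then $Z_r>1/2$, and so
$$\eps_r(\rho)\ge\frac{Z_r}{2k}\ge\frac1{4k}.$$
This proves part 2 of Theorem \ref{th:speed}.
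\ep

\end{document}
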